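\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\def\eps{\varepsilon}
\def\Ndb{\mathbb N}
\def\Rdb{\mathbb R}

\begin{document}
\title[The Dutrieux--Lancien theorem]{A short proof of the Dutrieux--Lancien
embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutrieux and Lancien proved that, for every compact metric space $R$, there is
a compact subset $K$ of $C(R)$ such that a Banach space containing an isometric
copy of $K$ contains a linear isometric copy of $C(R)$. We give a short
self-contained proof. We mollify the embedding, check by the triangle inequality
that it is still an isometry, and differentiate it at the origin. No
Lipschitz-free space, norming functional or linear left inverse is needed.
\end{abstract}

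\maketitle

\section{Introduction}\label{intro}

The subject of this note is isometric universality. Soon after P.S.~Urysohn
\cite{U} had built a separable metric space containing all the others, S.~Banach
and S.~Mazur \cite{B} found that $C([0,1])$ has this property, and that it even
contains every separable Banach space linearly and isometrically. In 2008,
Y.~Dutrieux and G.~Lancien \cite{DL} discovered that the universality of a Banach
space can be tested on a single compact metric space. They deduced this from the
following theorem: if $R$ is a compact metric space, then $C(R)$ has a compact
subset $K$ which embeds isometrically only into those Banach spaces that contain
$C(R)$ linearly and isometrically. Our purpose is to give a simpler proof of this
theorem, with the same set $K$.

The proof in \cite{DL} rests on two descendants of the Mazur--Ulam theorem
\cite{MU}. Given an isometric embedding $j$ of $K$, it first adapts an argument
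of T.~Figiel \cite{F} to construct a contractive linear left inverse of $j$ on a
multiple of $K$. For this, norming functionals are chosen by the Hahn--Banach
theorem and identified by a perturbation argument. It then localizes the lifting
theorem of G.~Godefroy and N.J.~Kalton \cite{GK} for Lipschitz-free spaces, which
turns the left inverse into a linear embedding. The lifting step can be presented
without free spaces, as in G.~Godefroy's elementary account \cite{G} (see also
\cite[Section 7]{GLZ}). In all the versions we know, however, it is the left
inverse that gives the lower bound on the norm of the embedding.

We dispense with the left inverse altogether. The point is that any average of
small translates of $j$ is again an isometry, because the triangle inequality pins
it between the images of two opposite peak functions. A suitable average is
differentiable, and the derivative of an isometry is a linear isometry. The set
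$K$ and the peak functions are those of \cite{DL}, and the idea of averaging over
a Hilbert cube comes from \cite{GK}. Our contribution is the direct proof that the
average is isometric, which replaces the construction of the left inverse and
makes the lifting formalism unnecessary.

Section \ref{prelim} contains a mollification lemma, and Section \ref{main} the
proof of the theorem. Finally, following \cite{DL}, call $M\subset X$ an
{\it isometrically representing subset} of the Banach space $X$ if every Banach
space containing $M$ isometrically also contains $X$ isometrically. In Section
\ref{other} we note that the same proof recovers the results of \cite{DL} on the
unit balls of $c_0$ and of finite-dimensional polyhedral spaces.

\section{A preliminary result}\label{prelim}

All Banach spaces are real, and isometries are not assumed to be linear or onto.
We only integrate continuous functions over compact metric spaces. The following
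lemma is the averaging device of \cite[Theorem 3.1]{GK}, written with a smooth
density so that it reduces to ordinary mollification in $\Rdb^n$.

\begin{Lem}\label{mollify}
Let $X$ and $Y$ be Banach spaces. Let $F\subset X$ be separable, bounded, closed,
convex and symmetric, with dense linear span, and let $j:2F\to Y$ be continuous.
Then there are a probability measure $\mu$, carried by a compact subset of $F$,
and a dense linear subspace $E$ of $X$ with the following property. If
$$J(x)=\int j(x+z)\,d\mu(z)\qquad (x\in F),$$
then the norm limit
$$Th=\lim_{\eps\to 0}\frac{J(\eps h)-J(0)}{\eps}$$
exists for every $h\in E$, and $T:E\to Y$ is linear.
\end{Lem}

\begin{proof}
Let $(u_k)_{k\ge1}$ be dense in $F$, put $x_k=2^{-k}u_k$, and let $E$ be the
linear span of the $x_k$. Fix a $C^\infty$ probability density $\rho$ on $\Rdb$
supported in $[-1,1]$, and equip $H=[-1,1]^{\Ndb}$ with the product $P$ of the
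measures $\rho(\omega_k)\,d\omega_k$. The map $\omega\mapsto\sum_k\omega_kx_k$ is
continuous from $H$ to $F$. Let $\mu$ be the image of $P$ under this map.

Fix $n$. For $a\in(-1,1)^n$, Fubini's theorem and the substitution
$s_k=a_k+\omega_k$ ($k\le n$) give
$$J\Big(\sum_{k\le n}a_kx_k\Big)=
\int_{[-2,2]^n}G(s)\,\rho(s_1-a_1)\cdots\rho(s_n-a_n)\,ds,$$
where
$$G(s)=\int_H j\Big(\sum_{k\le n}s_kx_k+\sum_{k>n}\omega_kx_k\Big)\,dP(\omega)$$
is continuous on $[-2,2]^n$. By differentiation under the integral sign,
$J(\sum_{k\le n}a_kx_k)$ is a $C^\infty$ function of $a$. If $D$ is its
differential at $0$, then $T(\sum_{k\le n}a_kx_k)$ exists and equals $Da$ for
every $a\in\Rdb^n$. As $n$ is arbitrary, $T$ is defined and linear on $E$.
\end{proof}

\section{Isometric embeddings of $C(R)$ spaces}\label{main}

We can now prove the theorem. We write $\|f\|_L$ for the Lipschitz constant of a
function $f$.

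\begin{Thm}[Dutrieux and Lancien]\label{DLthm}
For every compact metric space $(R,d)$, the space $C(R)$ has a compact subset $K$
with the following property: every Banach space $Y$ containing an isometric copy
of $K$ has a subspace linearly isometric to $C(R)$.
\end{Thm}

\begin{proof}
Rescale $d$ so that $d\le 1$, and let
$$K=\{f\in C(R)\;:\;\|f\|_\infty\le 1,\ \|f\|_L\le 1\}.$$
This convex symmetric set is compact by the Arzel\`a--Ascoli theorem, and its
linear span is dense by the Stone--Weierstrass theorem. For $t\in R$, it contains
the norm-one function $\varphi_t=1-d(t,\cdot)\ge 0$. If $f\in\frac12K$ and
$s\in R$, then
$$-(1-f(t))\le-\tfrac12\le \varphi_t(s)-f(s)\le 1-f(t),$$
the last inequality because $f(t)-f(s)\le d(t,s)$. Applying this to $f$ and to
$-f$, we obtain
\begin{equation}\label{peak}
\|\varphi_t-f\|_\infty\le 1-f(t),\qquad \|\varphi_t+f\|_\infty\le 1+f(t)
\qquad (f\in\tfrac12K).
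\end{equation}

Let $j:K\to Y$ be an isometry, and let $\mu$, $E$, $J$ and $T$ be given by Lemma
\ref{mollify} for $F=\frac14K$. We claim that $J$ is an isometry on $F$. Let
$f,g\in F$. Since $J$ is an average of isometries,
$\|J(f)-J(g)\|\le\|f-g\|_\infty$. For the converse, fix $t\in R$ and put
$m=\int z(t)\,d\mu(z)$. By (\ref{peak}),
\begin{align*}
\|j(\varphi_t)-J(f)\|&\le\int\|\varphi_t-(f+z)\|_\infty\,d\mu(z)\le 1-f(t)-m,\\
\|J(g)-j(-\varphi_t)\|&\le\int\|\varphi_t+(g+z)\|_\infty\,d\mu(z)\le 1+g(t)+m.
\end{align*}
The triangle inequality now gives
$$2=\|j(\varphi_t)-j(-\varphi_t)\|\le 2-f(t)+g(t)+\|J(f)-J(g)\|,$$
that is, $f(t)-g(t)\le\|J(f)-J(g)\|$. The claim follows, since $t$ is arbitrary
and $f$ and $g$ can be exchanged.

Consequently, for every $h\in E$,
$$\|Th\|=\lim_{\eps\to0}\frac{\|J(\eps h)-J(0)\|}{|\eps|}=\|h\|_\infty.$$
Thus $T$ is a linear isometry on a dense subspace of $C(R)$, and it extends to a
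linear isometry from $C(R)$ into $Y$.
\end{proof}

Taking $R=[0,1]$ and applying the Banach--Mazur theorem, we recover the
universality statement of \cite{DL}.

\begin{Cor}
Suppose that the compact set
$$K_0=\{f\in C([0,1])\;:\;\|f\|_\infty\le 1,\ \|f\|_L\le 1\}$$
embeds isometrically into a Banach space $Y$. Then $Y$ contains every separable
Banach space linearly and isometrically, and hence every separable metric space
isometrically.
\end{Cor}

\section{Other isometrically representing subsets}\label{other}

The preceding proof used little about $C(R)$ beyond (\ref{peak}). It therefore
also gives two further results of \cite{DL}.

\begin{Prop}
Let $X$ be $c_0$ or a finite-dimensional polyhedral space. If the unit ball $B_X$
embeds isometrically into a Banach space $Y$, then $Y$ has a subspace linearly
isometric to $X$.
\end{Prop}

\begin{proof}
It suffices to find $r\in(0,1]$, unit vectors $p_i\in X$ and functionals
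$x_i^*\in X^*$ such that $\|x\|=\sup_i|x_i^*(x)|$ on $X$ and
\begin{equation}\label{flat}
\|p_i-x\|=1-x_i^*(x)\qquad\text{for all $i$ and all $x\in rB_X$}.
\end{equation}
Indeed, the last two paragraphs of the proof of Theorem \ref{DLthm} then apply
with $K=B_X$ and $F=\frac r2B_X$, with $p_i$ in place of $\varphi_t$ and $x_i^*$
in place of evaluation at $t$.

For $c_0$, take the canonical basis, the coordinate functionals and $r=\frac12$.
For a finite-dimensional polyhedral space, let $x_i^*$ be the functional equal to
$1$ on the $i$-th facet of $B_X$, and let $p_i$ be a relative interior point of
that facet. The norm coincides with $x_i^*$ near $p_i$ and there are finitely many
facets, so (\ref{flat}) holds for $r$ small enough.
\end{proof}

\noindent{\bf Questions.} Dutrieux and Lancien asked whether the unit ball is
always an isometrically representing subset, and whether a compact one exists in
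every separable Banach space. Our argument does not settle these questions, since
(\ref{flat}) requires the unit sphere to be flat near each $p_i$.

\begin{thebibliography}{99}

\bibitem{B} S.~Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warszawa,
1932.

\bibitem{DL} Y.~Dutrieux and G.~Lancien, Isometric embeddings of compact spaces
into Banach spaces, \emph{J. Funct. Anal.} \textbf{255} (2008), 494--501;
arXiv:0801.2486.

\bibitem{F} T.~Figiel, On non linear isometric embeddings of normed linear
spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}
\textbf{16} (1968), 185--188.

\bibitem{G} G.~Godefroy, Linearization of isometric embeddings between Banach
spaces: an elementary approach, in \emph{Operator Theory Live}, Theta, Bucharest,
2010.

\bibitem{GK} G.~Godefroy and N.J.~Kalton, Lipschitz-free Banach spaces,
\emph{Studia Math.} \textbf{159} (2003), 121--141.

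\bibitem{GLZ} G.~Godefroy, G.~Lancien and V.~Zizler, The non-linear geometry of
Banach spaces after Nigel Kalton, \emph{Rocky Mountain J. Math.} \textbf{44}
(2014), no.~5; arXiv:1207.2958.

\bibitem{MU} S.~Mazur and S.~Ulam, Sur les transformations isom\'etriques
d'espaces vectoriels norm\'es, \emph{C. R. Acad. Sci. Paris} \textbf{194} (1932),
946--948.

\bibitem{U} P.S.~Urysohn, Sur un espace m\'etrique universel, \emph{Bull. Sci.
Math.} \textbf{51} (1927), 43--64 and 74--90.

\end{thebibliography}

\end{document}
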